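\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CF}{\mathcal{F}}

\begin{document}
\title[The minimal biset of a Ruiz-Viruel system]{A direct construction of the minimal characteristic bisets of Ruiz-Viruel fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park determined the minimal left characteristic biset of each saturated fusion system $\CF$ on $S=p^{1+2}_+$ in which all subgroups of order $p^2$ are radical, a class containing the exotic systems of Ruiz and Viruel. We give a short proof of his theorem from the saturation axioms. The orbits of the biset are indexed by $\Out_\CF(S)$ and the reduced words of length at most two in $p+1$ Weyl elements, and its size can be read off from this description.
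\end{abstract}

\maketitle

\section{Introduction}

Park~\cite{Park2010} showed that a left characteristic biset $X$ for a saturated fusion system $\CF$ on a finite $p$-group $S$ gives rise to a finite group realizing $\CF$. This is the group $G\cong S\wr\Sigma_{e(X)}$ of permutations of $X$ commuting with the right action of $S$, where $e(X)=|X|/|S|$. The power of $p$ in $|G:S|$ bounds the exoticity index of $\CF$, so one wants $X$ to be \emph{minimal}, that is, of least cardinality. In~\cite{Park2011} he found the minimal biset for a class of fusion systems which includes the three exotic systems of Ruiz and Viruel~\cite{RV}. The purpose of this paper is to give a simpler proof of that result.

\begin{thm}[Park] \label{T:main1}
Suppose that $\CF$ is a saturated fusion system on the extraspecial group $S$ of order $p^3$ and exponent $p$, with $p$ odd, and that every subgroup of order $p^2$ is $\CF$-radical. Up to isomorphism, $\CF$ has exactly one minimal left characteristic biset $X$, and
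\[
	e(X)=\frac{p^5-1}{p-1}\,|\Out_\CF(S)|.
\]
\end{thm}

We prove this in \S\ref{S:minimal} as Theorem~\ref{T:detailed}, which also says that $X$ is two-sided and embeds in every left or right characteristic biset. Park's orbit multiplicities are recovered in Remark~\ref{R:mult}.

The proof in~\cite{Park2011} first describes the two top layers of a one-sided characteristic biset of an arbitrary saturated fusion system. It then lists the morphisms of $\CF$ in coordinates, tabulates fixed points on each kind of orbit, and solves the resulting linear system. This gives all one-sided characteristic bisets, and the smallest is picked out at the end. Later, Gelvin and Reeh~\cite{GR}, using Reeh's theory of stable sets~\cite{Reeh}, proved that every saturated fusion system has a characteristic biset contained in all others, and they identified its centric part. Park~\cite{Park2016} notes that their parametrization has a one-sided analogue. Gelvin, Reeh and Yal\c{c}{\i}n~\cite{GRY} express the orbit multiplicities as alternating sums over broken chains. To obtain $e(X)$ from these general results one must still calculate the noncentric part, which here is most of $X$.

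Our starting point is that Park's list of orbits can be regrouped in the manner of a Bruhat decomposition. Each of the $p+1$ subgroups $V_i$ of order $p^2$ has a Weyl element $w_i\in\SL(V_i)$, and the orbits of $X$ correspond to the partially defined maps
\[
	\alpha,\qquad \alpha w_i,\qquad \alpha w_jw_i\quad(i\neq j),
\]
where $\alpha$ runs over representatives of $\Out_\CF(S)$. We take this as the definition of $X$. The formula for $e(X)$ is then immediate. Stability follows because the number of fixed points of a morphism turns out to depend only on the order of its domain. Minimality follows by using $w_i$ to exchange a noncentral subgroup of $V_i$ with $Z(S)$. There are no equations to solve, and we need neither Alperin's fusion theorem, nor the classification in~\cite{RV}, nor any general existence or uniqueness theorem for bisets. Besides the saturation axioms and elementary group theory, we use only Burnside's theorem that fixed-point numbers determine a finite $G$-set.

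The same description gives a quick proof of the second theorem of~\cite{Park2011}. The $V_i$ are $\CF$-essential, and their normalizers suffice, without the help of $N_G(S)$.

\begin{thm}[Park] \label{T:main2}
For $\CF$ and $X$ as in Theorem~\ref{T:main1}, the subgroup $H=\la N_G(V_0),\dots,N_G(V_p)\ra$ of $G\cong S\wr\Sigma_{e(X)}$ has transitive image in $\Sigma_{e(X)}$.
\end{thm}

{\bf Organization of the paper:} Definitions and notation for bisets are in \S\ref{S:bisets}, and the facts we need about $\CF$ are in \S\ref{S:fusion}. Both sections consist of known material, with proofs included. Theorem~\ref{T:main1} is proved in \S\ref{S:minimal} and Theorem~\ref{T:main2} in \S\ref{S:group}.

\section{Characteristic bisets and types of points} \label{S:bisets}

Let $\CF$ be a fusion system on a finite $p$-group $S$. By a \emph{morphism} we mean an $\CF$-morphism $Q\to S$ with $Q\leq S$. We treat morphisms as partial maps of $S$, composed from right to left. Thus $\varphi\gamma$ is defined at $u$ whenever $\varphi(\gamma(u))$ makes sense, and $\varphi|_R$ is defined on the intersection of $R$ with the domain of $\varphi$. These are again morphisms. We write $c_s(u)=sus^{-1}$.

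An $S$-$S$-biset is an $(S\times S)$-set via $(u,v)\cdot y=uyv^{-1}$. For a morphism $\varphi\colon Q\to S$, let
\[
	B(\varphi)=(S\times S)/\{(u,\varphi(u))\mid u\in Q\}.
\]
This is the biset $S\times_{(Q,\varphi)}S$ of~\cite{Park2011}, and $e(B(\varphi))=|S:Q|$. For a biset $Y$ and a morphism $\gamma\colon Q\to S$, let ${}_QY$ and ${}_\gamma Y$ be the $Q$-$S$-bisets obtained by restricting the left action along the inclusion and along $\gamma$. The opposite biset $Y^\op$ is obtained by interchanging the factors of $S\times S$.

\begin{dfn}
A finite $S$-$S$-biset $Y$ is \emph{left characteristic} for $\CF$ if
\begin{enumerate}
\item[(A)] each orbit of $Y$ is isomorphic to $B(\varphi)$ for some morphism $\varphi$;
\item[(B)] $e(Y)=|Y|/|S|$ is prime to $p$;
\item[(C)] ${}_\gamma Y\cong{}_QY$ for each morphism $\gamma\colon Q\to S$.
\end{enumerate}
It is \emph{right characteristic} if $Y^\op$ is left characteristic, and \emph{characteristic} if it is both.
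\end{dfn}

Suppose that $Y$ satisfies (A). The stabilizer of $y\in Y$ is the graph of a morphism $\varphi_y$, which we call the \emph{type} of $y$. So $uy=yv$ if and only if $\varphi_y(u)=v$. If $y$ has type $\varphi\colon Q\to S$, then its orbit is isomorphic to $B(\varphi)$, and
\begin{equation} \label{E:types}
	t^{-1}ys^{-1}\quad\text{has type}\quad c_s\varphi c_t.
\end{equation}
As $s$ runs over $S$ and $t$ over representatives of the cosets $Qt$, each point of the orbit occurs once in~\eqref{E:types}. For a morphism $\psi$, let $Y^\psi$ be the set of points fixed by the graph of $\psi$. These are the points whose type extends $\psi$.

The following is a form of the usual fixed-point criterion for stability; compare~\cite[4.8]{RS} and~\cite[3.3]{Park2011}.

\begin{lem} \label{L:stable}
Let $Y$ be a finite $S$-$S$-biset satisfying {\rm(A)}.
\begin{enumerate}
\item If $|Y^\psi|$ depends only on the order of the domain of the morphism $\psi$, then $Y$ and $Y^\op$ satisfy {\rm(C)}.
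\item If $Y$ satisfies {\rm(C)} and $\gamma\colon Q\to S$ is a morphism, then any isomorphism $\sigma\colon{}_\gamma Y\to{}_QY$ is a permutation of $Y$ with $\varphi_{\sigma(y)}|_Q=\varphi_y\gamma$ for all $y\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizers of $y$ in ${}_QY$ and in ${}_\gamma Y$ are the graphs of $\varphi_y|_Q$ and $\varphi_y\gamma$. This gives (2). It also shows that a subgroup of $Q\times S$ with a fixed point in either biset is the graph of a morphism $\psi$, and that it then fixes $|Y^\psi|$ and $|Y^{\psi\gamma^{-1}}|$ points respectively. In (1) these numbers are equal, so the bisets are isomorphic by Burnside's theorem. The same applies to $Y^\op$, since $(Y^\op)^\psi=Y^{\psi^{-1}}$.
\end{proof}

\section{Fusion on the extraspecial group} \label{S:fusion}

From now on $S$ and $\CF$ are as in Theorem~\ref{T:main1}. Put $\Gamma=\Aut_\CF(S)$ and $Z=Z(S)=\la z\ra$. The subgroups $V_0,\dots,V_p$ of order $p^2$ are elementary abelian, normal and self-centralizing, and any two meet in $Z$. The nonidentity elements of $S$ are partitioned into the sets
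\[
	Z\setminus\{1\},\quad V_0\setminus Z,\quad\dots,\quad V_p\setminus Z,
\]
which we call \emph{blocks}. The group $\Aut_S(V_i)\cong S/V_i$ consists of the $p$ automorphisms of $V_i$ that are trivial on $Z$ and on $V_i/Z$. It permutes regularly the coset $aZ$ of each $a\in V_i\setminus Z$, and also the $p$ noncentral subgroups of order $p$ in $V_i$.

The hypothesis that $V_i$ is radical means that $O_p(\Aut_\CF(V_i))=1$. Saturation~\cite[1.2]{BLO} will be used through two of its requirements. The Sylow axiom says in particular that $\Inn(S)$ is a Sylow $p$-subgroup of $\Gamma$. The extension axiom says that a morphism $\psi\colon Q\to S$ with fully centralized image extends to a morphism on
\[
	N_\psi=\{s\in N_S(Q)\mid \psi c_s\psi^{-1}\in\Aut_S(\psi(Q))\}.
\]
The next lemma is standard; see~\cite{RV} and~\cite[A.8]{BLO}.

\begin{lem} \label{L:fusion}
The following hold.
\begin{enumerate}
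\item $\SL(V_i)\leq\Aut_\CF(V_i)$ for every $i$.
\item A morphism $\psi\colon V_i\to S$ has exactly $p$ extensions in $\Gamma$ if $\psi(Z)=Z$, and none otherwise.
\item Each block lies in a single $\Gamma$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $\Aut_S(V_i)$ is not normal in $\Aut_\CF(V_i)$, it has a conjugate there which fixes a different line. In a suitable basis these two groups are the upper and lower unitriangular groups, which generate $\SL(V_i)$.

(2) The condition is necessary because $Z$ is characteristic. If $\psi(Z)=Z$, then $N_\psi=S$ by the description of the groups $\Aut_S(V_k)$. Every $V_k$ is fully centralized, so $\psi$ extends. Its extensions form a coset of the pointwise stabilizer $K$ of $V_i$ in $\Gamma$. If $\beta\in K$ and $s\in S$, then $\beta(s)$ and $s$ act alike on $V_i$. So $\beta(s)=sv$ with $v\in V_i$, and $\beta^p(s)=sv^p=s$. Thus $K$ is a $p$-group. By the Sylow axiom $K\leq\Inn(S)$, so $K\cong V_i/Z$ has order $p$.

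(3) The stabilizer of $Z$ in $\SL(V_i)$ is transitive on $Z\setminus\{1\}$ and on $V_i\setminus Z$. Its elements extend to elements of $\Gamma$ by (1) and (2).
\end{proof}

\section{The minimal biset} \label{S:minimal}

Choose $u_i\in V_i\setminus Z$, put $U_i=\la u_i\ra$, and define $w_i\in\SL(V_i)$ by
\[
	w_i(z)=u_i,\qquad w_i(u_i)=z^{-1}.
\]
By Lemma~\ref{L:fusion}(1), $w_i$ is a morphism. It interchanges $Z$ and $U_i$. For $i\neq j$ we have $V_i\cap V_j=Z$, so $w_jw_i$ has domain $U_i$ and image $U_j$. Let $A$ be a set of representatives of $\Out_\CF(S)$ in $\Gamma$, and set
\[
	W=\{\id_S\}\cup\{w_i\mid 0\leq i\leq p\}\cup\{w_jw_i\mid i\neq j\},
	\qquad
	X=\coprod_{\alpha\in A,\ w\in W}B(\alpha w).
\]
The three kinds of elements of $W$ have domains of index $1$, $p$ and $p^2$. Hence
\begin{equation} \label{E:size}
	e(X)=|A|\bigl(1+(p+1)\cdot p+p(p+1)\cdot p^2\bigr)=\frac{p^5-1}{p-1}\,|\Out_\CF(S)|.
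\end{equation}

\begin{prp} \label{P:count}
For every morphism $\psi\colon R\to S$ with $R\neq1$,
\[
	|X^\psi|=
	\begin{cases}
		p, &\text{if $R=S$},\\
		p^2, &\text{if $|R|=p^2$},\\
		p|\Gamma|/(p-1), &\text{if $|R|=p$}.
	\end{cases}
\]
\end{prp}

\begin{proof}
Let $\Theta$ be the list, with repetitions, of the maps $wc_t$, where $w\in W$ and $t$ runs over right coset representatives of the domain of $w$, with $t=1$ for $w=\id_S$. By~\eqref{E:types}, the types of the points of $X$ are the maps $c_s\alpha\theta$ with $(s,\alpha,\theta)\in S\times A\times\Theta$. Each element of $\Gamma$ equals $c_s\alpha$ for exactly $p$ pairs $(s,\alpha)$. So $|X^\psi|$ is $p$ times the number of pairs $(\beta,\theta)\in\Gamma\times\Theta$ such that $\beta\theta$ extends $\psi$.

Case 1: $R=S$. The only such pair is $(\psi,\id_S)$.

Case 2: $R=V_i$. The members of $\Theta$ defined on $V_i$ are $\id_S$ and the $p$ maps $w_ic_t$, and they all preserve $V_i$. The preimages of $Z$ under them are $Z$ and the $p$ conjugates of $U_i$, that is, each subgroup of order $p$ in $V_i$ once. So exactly one of them satisfies $\psi\theta^{-1}(Z)=Z$. By Lemma~\ref{L:fusion}(2) there are $p$ pairs.

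Case 3: $R=\la a\ra$ has order $p$. We claim that, as $\theta$ runs over the members of $\Theta$ defined at $a$, the value $\theta(a)$ falls once in $Z\setminus\{1\}$ and $p$ times in each $V_j\setminus Z$.

If $a\in Z$, then $\id_S$ gives the central value, the $p$ maps $w_jc_t$ give values in $V_j\setminus Z$, and no other member is defined at $a$.

Suppose that $a\in V_i\setminus Z$. The maps $w_ic_t$ give the $p$ elements of the coset $w_i(aZ)=w_i(a)U_i$, of which exactly one is central. Together with $\id_S$, this gives one value in $Z\setminus\{1\}$ and $p$ values in $V_i\setminus Z$. For $j\neq i$, the map $w_jw_ic_t$ is defined at $a$ when $c_t(a)\in U_i$. This confines $t$ to one coset of $V_i$, which contains $p$ cosets of $U_i$, and so we get $p$ values in $V_j\setminus Z$. No other member is defined at $a$. The claim follows.

In other words, each block $C$ receives $|C|/(p-1)$ of the values. By Lemma~\ref{L:fusion}(3), the function $h(b)=|\{\beta\in\Gamma\mid\beta(b)=\psi(a)\}|$ is constant on blocks. The number of pairs is therefore
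\[
	\sum_{\theta\text{ defined at }a}h(\theta(a))=\frac1{p-1}\sum_{b\neq1}h(b)=\frac{|\Gamma|}{p-1}.\qedhere
\]
\end{proof}

Together with~\eqref{E:size}, the next result proves Theorem~\ref{T:main1}.

\begin{thm} \label{T:detailed}
The biset $X$ is characteristic for $\CF$, and it embeds in every left or right characteristic biset for $\CF$. It is therefore the unique minimal left characteristic, right characteristic, and characteristic biset, up to isomorphism.
\end{thm}

\begin{proof}
Condition (A) holds by construction, and (B) holds by~\eqref{E:size} and the Sylow axiom. There is only one morphism with trivial domain, so Proposition~\ref{P:count} and Lemma~\ref{L:stable}(1) show that $X$ is characteristic.

Let $Y$ be left characteristic. We show that each orbit $B(\psi)$ of $X$ occurs in $Y$ at least as often as in $X$.

Case 1: $\psi=\alpha$ or $\psi=\alpha w_i$ (compare~\cite[4.1, 4.3]{Park2011}). By (B), some $y\in Y$ has type $\beta\in\Gamma$. Lemma~\ref{L:stable}(2) with $\gamma=\beta^{-1}\psi$ gives a point of $Y$ whose type extends $\psi$. But $\psi$ has no proper extension, since $\alpha$ is defined on $S$ and $\alpha w_i$ moves $Z$. So $B(\psi)$ occurs in $Y$. It occurs only once in $X$: if $x$ has type $\psi$, then so does $xs$ for every $s$ centralizing the image of $\psi$, and these $p$, respectively $p^2$, points exhaust $X^\psi$ by Proposition~\ref{P:count}.

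It follows that the union $X'$ of the orbits $B(\alpha)$ and $B(\alpha w_i)$ embeds in $Y$. Note that $X'$ contains every point of $X$ whose type is defined on $Z$.

Case 2: $\psi=\alpha w_jw_i$, with domain $U_i$. A subgroup of $S$ that meets $V_i$ in $U_i$ does not contain $Z$, so it equals $U_i$. This and Lemma~\ref{L:stable}(2) give
\[
	|\{y\in Y\mid\varphi_y=\psi\}|=|\{y\in Y\mid\varphi_y|_{V_i}=\psi\}|=|\{y\in Y\mid\varphi_yw_i=\psi\}|,
\]
and the same equalities hold for $X$. A point counted on the right has its type defined on $w_i(U_i)=Z$. In $X$, all such points lie in $X'$, which embeds in $Y$. Hence $Y$ has at least as many points of type $\psi$ as $X$ does. The number of these points is a fixed positive multiple of the number of orbits isomorphic to $B(\psi)$, so this case is settled too.

Thus $X$ embeds in $Y$. Taking $Y=X^\op$ gives $X\cong X^\op$, and by passing to opposites we see that $X$ also embeds in every right characteristic biset.
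\end{proof}

\begin{rmk} \label{R:mult}
The form of the answer in~\cite[5.2]{Park2011} is obtained by collecting isomorphic orbits. By Case 2 of Proposition~\ref{P:count}, every morphism on $V_i$ is either the restriction of some $\beta\in\Gamma$ or of the form $\beta w_ic_t$. So $X'$ has one orbit for each element of $\Out_\CF(S)$, and one for each class, under~\eqref{E:types}, of nonextendable morphisms on subgroups of order $p^2$. We also see that $\CF$-conjugate subgroups of order $p^2$ are $\Gamma$-conjugate.

Put $f=|A|/(p-1)$ and $r_i=|\Aut_\CF(V_i):\SL(V_i)|$, and let $b\in V_k\setminus Z$. The multiplicity of $B(u_i\mapsto b)$ in $X$ is the number of pairs $(\alpha,j)$ with $j\neq i$ and $\alpha(u_j^{-1})\in bZ$. By Lemma~\ref{L:fusion}(3), the index $j$ contributes
\[
	n_j=\frac{|\{\alpha\in A\mid\alpha(V_j)=V_k\}|}{p-1},
\]
and the sum of all the $n_j$, including $n_i$, is $f$. The stabilizer of $Z$ in $\Aut_\CF(V_i)$ has order $p(p-1)r_i$, so the stabilizer of $V_i$ in $\Out_\CF(S)$ has order $(p-1)r_i$ by Lemma~\ref{L:fusion}(2). Hence the multiplicity $f-n_i$ is $f-r_i$ if $V_i$ and $V_k$ are $\CF$-conjugate, and $f$ otherwise.
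\end{rmk}

\section{The finite group attached to the minimal biset} \label{S:group}

Recall that $G$ is the automorphism group of $X$ as a right $S$-set. It contains $S$ through the left action, and the map $G\to\Sigma_{e(X)}$ is its action on $X/S$.

\begin{proof}[Proof of Theorem~\ref{T:main2}]
We show that $H$ is transitive even on $X$. Write $D(x)$ for the domain of $\varphi_x$. It is $S$, one of the $V_j$, or a noncentral subgroup of order $p$. An isomorphism $\sigma_i\colon{}_{w_i}X\to{}_{V_i}X$ is an element of $N_G(V_i)$, and $\varphi_{\sigma_i(x)}|_{V_i}=\varphi_xw_i$ by Lemma~\ref{L:stable}(2). If $D(x)=S$, then $D(\sigma_i(x))=V_i$, since $\varphi_xw_i$ moves $Z$. If $D(x)=V_j$ and $i\neq j$, then $D(\sigma_i(x))$ meets $V_i$ in $U_i$, and so equals $U_i$. Thus every $H$-orbit contains a point $x$ with $|D(x)|=p$.

Let $x$ and $x'$ be two such points. As $p+1>2$, some $V_k$ meets both $D(x)$ and $D(x')$ trivially. Then $x$ and $x'$ lie in free orbits of $V_k\times S$, so some automorphism of ${}_{V_k}X$ sends $x$ to $x'$. This automorphism belongs to $C_G(V_k)\leq H$.
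\end{proof}

\end{document}
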